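# Smoothing Covariance Fields in the Square Root Metric: Optimal rates without changing the covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatially varying covariances are often smoothed under a non-Euclidean metric. With few replicates per location, the result estimates something other than the covariance, and one remedy has been to change the definition of covariance. We show that no change is needed. To any penalised least squares smoother we associate a covariance smoother that is positive, is 1-Lipschitz in the square root metric, and targets the ordinary covariance. For linear smoothers its risk is at most a universal constant times an approximation term plus the risk of averaging as many replicates as the inverse leverage. This holds for every design, in finite or infinite dimension, with no condition on the eigenvalues and no assumption on the law of the observations beyond second moments. We deduce the minimax rate for covariance operator fields over a planar region, in the square root and Procrustes distances, for every Sobolev order greater than one and every eigenvalue decay. Euclidean smoothers of any order miss this rate once the smoothness exceeds two. No smaller power than the square root admits a bound of this kind.

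## 1 Introduction

The covariance of a sound, an image or a curve is often as informative as its mean, and it may change from place to place. Such covariances tend to be singular or nearly so. Euclidean averaging then creates variability in directions where there is none, an effect known as swelling. For this reason they are commonly compared in the square root or Procrustes distance (Dryden et al., 2009; Pigoli et al., 2014; Masarotto et al., 2019).

In a study of British dialects, Tavakoli et al. (2019) pointed out a conflict in this practice. A sample covariance is a Euclidean average, so smoothing sample covariances under another metric is biased. They replaced the covariance by the $d$-covariance, a Fréchet mean of outer products. For a local constant smoother with bandwidth $h$, with $L$ locations and $n$ replicates at each, they proved an error bound of order $n^{-1/2}+\{h^2+1/(nLh^2)\}^{1/2}$. This bound concerns a new parameter in fixed dimension, needs $n\to\infty$, and uses one derivative.

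Other work falls on one side of the conflict or the other. Kernel smoothers of outer products (Yin et al., 2010), their projected local linear versions (Petersen et al., 2019) and sum-of-squares fits (Muzellec et al., 2021) are Euclidean. Reiß and Winkelmann (2023) quantify the spurious eigenvalues that local averaging produces. Intrinsic and Fréchet regression (Yuan et al., 2012; Petersen and Müller, 2019; Xu and Li, 2024) respect the geometry but estimate a conditional Fréchet mean. In the Procrustes geometry, recent results on existence (Nguyen and Uribe, 2026) and on rates (Im and Kurisu, 2026) require eigenvalues bounded away from zero.

We construct an estimator that keeps both the ordinary covariance and the square root geometry. The main result, Theorem 2, says that smoothing is as good as replication: the usual bias–variance bound for a linear smoother holds in the square root metric, with the variance replaced by the risk of an average of replicates. The number of replicates may stay bounded, the mean field is arbitrary, and the rank may change across the region. The bound yields the minimax rate for every spectrum (Theorem 4). We know of no earlier result of either kind for possibly singular covariance fields.

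Several ingredients come from elsewhere. For scalars, the estimator is a penalised Poisson likelihood with square root link, in the tradition of Good and Gaskins (1971) and Flaxman et al. (2017). For matrices, its defining equation is the weighted central path equation of semidefinite programming (Alizadeh et al., 1998). Its solvability for matrices is studied by Monteiro and Pang (1998) and Chi et al. (2019), and Lipschitz properties of related maps by Sun and Sun (2005). The normalisation in Lemma B1 is the "pretty good measurement" of Hausladen and Wootters (1994). What is new here is the statistical use of this equation and the risk theory that follows.

Section 2 fixes the setting. Section 3 defines the estimator and bounds its risk. Section 4 treats smooth fields over a planar region, and Section 5 discusses the scope of the results. Proofs are in the Appendix.

## 2 Covariances As Data Objects

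Let $\mathsf H$ be a real separable Hilbert space. It may be $\mathbb R^p$, for cepstral coefficients at a given time, or $L^2([0,1],\mathbb R^p)$, for a whole sound. Let $\mathbb S$ be the space of self-adjoint Hilbert–Schmidt operators on $\mathsf H$, with inner product $\langle A,B\rangle=\operatorname{tr}AB$ and norm $\|\cdot\|$. We write $A\circ B=(AB+BA)/2$.

*Positive* means positive semi-definite, and a *covariance* is a positive trace class operator. The square root and Procrustes distances between covariances are
$$
d_S(\Sigma,\Sigma')=\|\sqrt\Sigma-\sqrt{\Sigma'}\|,\qquad d_P(\Sigma,\Sigma')=\inf_{O\text{ orthogonal}}\|\sqrt\Sigma-O\sqrt{\Sigma'}\|.
$$
They satisfy $d_P\le d_S\le\sqrt2\,d_P$, by (A1) in the Appendix. Our risk bounds therefore hold for both, up to constants.

A *field* is an element $B=(B_1,\dots,B_L)$ of $\mathbb S^L$, with $\|B\|^2=\sum_l\|B_l\|^2$. It is positive if each $B_l$ is. An $L\times L$ matrix $S$ acts on fields by $(SB)_l=\sum_{l'}S_{ll'}B_{l'}$.

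## 3 Model and Estimation

### 3.1 A model for spatially varying covariances

At locations $x_1,\dots,x_L$ we observe
$$
Y_{lj}=\mu(x_l)+\varepsilon_{lj}\in\mathsf H,\qquad j=1,\dots,n_l. \tag{1}
$$
The errors are independent and centred. At $x_l$ they are identically distributed with covariance $\Sigma_l$. The mean $\mu$ is arbitrary. For $n_l\ge2$, let $W_l$ be the unbiased sample covariance at $x_l$. If $\mu$ is known, a single outer product can be used instead. This section needs only the following.

**Condition 1.** $W_1,\dots,W_L$ are independent random covariances with $\mathbb E\operatorname{tr}W_l<\infty$ and $\mathbb EW_l=\Sigma_l$.

Put $A_l=\sqrt{\Sigma_l}$, and let $\overline W_l^{(m)}$ be the average of $m$ independent copies of $W_l$. Our benchmark is the *replication risk*
$$
R_l(m)=\mathbb E\,d_S^2\big(\overline W_l^{(m)},\Sigma_l\big).
$$
This is the error one would make by repeating the experiment at $x_l$ $m$ times. It tends to zero as $m\to\infty$, by the law of large numbers in trace norm and the Powers–Størmer inequality $d_S^2(\Sigma,\Sigma')\le\operatorname{tr}|\Sigma-\Sigma'|$.

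### 3.2 Covariance Field Estimation

We start from a smoother designed for means,
$$
\mathcal S(X)=\operatorname*{argmin}_{B\in\mathbb S^L}\ \|X-B\|^2+\operatorname{pen}(B).
$$

**Condition 2.** The penalty $\operatorname{pen}:\mathbb S^L\to[0,\infty]$ is convex and lower semicontinuous, vanishes at $0$, and is unchanged by adding a constant field.

We call the smoother *linear* if $\mathcal S(X)=SX$ for a symmetric matrix $S$ with $0\preceq S\preceq I$ and $S\mathbf 1=\mathbf 1$. With $S^+$ the pseudo-inverse, its penalty is $\langle B,(S^+-I)B\rangle$ when $B=SS^+B$, and $\infty$ otherwise. Regression on a basis containing the constants is of this form. So are smoothing splines, and the soap film and finite element smoothers used for non-convex regions (Wood et al., 2008; Sangalli et al., 2013). Condition 2 also allows total variation penalties, which permit sharp boundaries.

The estimator is $\widehat\Sigma_l=\widehat B_l^2$, where $\widehat B$ and $\widehat X$ are positive fields that solve
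$$
\widehat B=\mathcal S(\widehat X),\qquad \widehat B_l\circ\widehat X_l=W_l,\quad l=1,\dots,L. \tag{2}
$$
In words, the observation $W_l$ is divided by the fitted square root, and the quotients are smoothed. The data enter (2) linearly, which is why the target is the ordinary covariance. For example, if $\mathcal S$ averages over all locations then $\widehat\Sigma_l=L^{-1}\sum_{l'} W_{l'}$. If $\operatorname{pen}(\sqrt W)=0$ then $\widehat\Sigma=W$.

To compute the solution, start from $U^0=0$ and iterate
$$
X_l^t=\tfrac12\Big[U_l^t+\big\{(U_l^t)^2+4W_l\big\}^{1/2}\Big],\qquad B^t=\mathcal S(X^t),\qquad U^{t+1}=X^t-B^t. \tag{3}
$$
The first iterate $B^0=\mathcal S(\sqrt W)$ is the familiar smoother in square root space. The later iterates correct its bias.

**Theorem 1.** *Under Condition 2, for any covariances $W_1,\dots,W_L$, system (2) has a solution and $\widehat B$ is unique. If $\widehat\Sigma'$ is computed from $W'$, then*
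$$
\sum_l d_S^2(\widehat\Sigma_l,\widehat\Sigma_l')\le\sum_l d_S^2(W_l,W_l').
$$
*The iterates (3) satisfy $\sum_{t\ge0}\|B^t-\widehat B\|^2\le L\sum_l\operatorname{tr}W_l$.*

In particular $B^t\to\widehat B$. The average of the first $t$ iterates has squared error per location at most $t^{-1}\sum_l\operatorname{tr}W_l$, whatever the dimension and the conditioning.

### 3.3 Risk of Smoothing with the Square Root Distance

**Theorem 2.** *Assume Condition 1. Let $\mathcal S$ be linear with matrix $S$, and put $m_l=\lfloor1/S_{ll}\rfloor$. Then*
$$
\mathbb E\sum_{l=1}^L d_S^2(\widehat\Sigma_l,\Sigma_l)\le163\left[\inf_{B\text{ positive}}\big\{\|A-B\|^2+\operatorname{pen}(B)\big\}+\sum_{l=1}^L R_l(m_l)\right]. \tag{4}
$$

Suppose for comparison that we observed $A_l$ with additive noise of variance $v_l$. The standard risk bound for $S$ would be $\inf_B\{\|A-B\|^2+\operatorname{pen}(B)\}+\sum_lS_{ll}v_l$, and $S_{ll}v_l$ is the risk of averaging $1/S_{ll}$ replicates. Inequality (4) is the same statement for covariances, with the approximation restricted to positive fields. The choice $B=A$ is always allowed.

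The locations are arbitrary in Theorem 2. For instance, let $\sqrt\Sigma$ be 1-Lipschitz for the geodesic distance of any region, and let $S$ average over cells of geodesic diameter at most $h$. Then the first term of (4) is at most $Lh^2$.

Theorem 2 is a special case of a reduction to regression with additive noise, valid for every convex penalty.

**Proposition 3.** *Assume Conditions 1 and 2. Let $B$ be a positive field with $\operatorname{pen}(B)<\infty$, let $m_l\ge1$ be integers, and put $\delta_l^2=\mathbb E\|(\overline W_l^{(m_l)})^{1/2}-B_l\|^2$. There are independent centred $\eta_l\in\mathbb S$ with $\mathbb E\|\eta_l\|^2\le68\,m_l\delta_l^2$ such that*
$$
\mathbb E\|\widehat B-B\|^2\le4\sum_l\delta_l^2+\mathbb E\sup_{C\in\mathbb S^L}\Big\{2\langle\eta,C-B\rangle-\|C-B\|^2+\operatorname{pen}(B)-\operatorname{pen}(C)\Big\}.
$$

The last term is the usual quantity that bounds the risk of $\mathcal S$ when it is applied to $B+\eta$.

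## 4 Optimal Smoothing over a Geographical Region

### 4.1 The minimax rate

We return to model (1), with $\Sigma_l=\Sigma(x_l)$ for a covariance function $\Sigma$ on a region $\mathcal E$.

**Condition 3.** The region $\mathcal E\subset\mathbb R^2$ is bounded, open and connected, with Lipschitz boundary. The locations lie in $\mathcal E$ and are at least $L^{-1/2}/c_0$ apart. Every point of $\mathcal E$ is within $c_0L^{-1/2}$ of a location. Each location has $n_l=n\ge2$ replicates.

Let $|f|_\beta$ be the $L^2$ Sobolev seminorm of real order $\beta$ on $\mathcal E$. For $\mathbb S$-valued functions, its square is summed over matrix entries. Fix $\beta>1$, $\kappa\ge3$, and $\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\sum_j\lambda_j=1$ and $\lambda_j=0$ for $j>\dim\mathsf H$.

**Condition 4.**

1. $\sqrt\Sigma$ is continuous and $|\sqrt\Sigma|_\beta\le1$.
2. For all $x$ and $j$, the $j$th largest eigenvalue of $\Sigma(x)$ is at most $\lambda_j$.
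3. $\mathbb E\langle u,\varepsilon_{lj}\rangle^4\le\kappa\langle u,\Sigma_lu\rangle^2$ for all $u\in\mathsf H$.

The region need not be convex. The eigenvectors are unknown and may rotate, and eigenvalues may cross or vanish. Gaussian errors satisfy the third requirement. Write $N=nL$ and
$$
\psi(t)=\sum_j\lambda_j\min(jt,1),\qquad \rho=\min_{1\le k\le L}\big\{k^{-\beta}+\psi(k/N)\big\}.
$$

For a field $B$, let $\mathcal IB$ be its interpolant on $\mathcal E$ of least seminorm. We use the spline penalty
$$
\operatorname{pen}(B)=Lk^{-\beta}|\mathcal IB|_\beta^2, \tag{5}
$$
solve (2), and set $\widehat\Sigma(x)=\{\mathcal I\widehat B(x)\}^2$.

**Theorem 4.** *Assume Condition 3. There are positive constants $c,C,L_0$, depending only on $\mathcal E,c_0,\beta,\kappa$, such that for $L\ge L_0$*
$$
c\rho\le\inf_{\widetilde\Sigma}\ \sup\ \mathbb E\int_{\mathcal E}d_S^2\big(\widetilde\Sigma(x),\Sigma(x)\big)\,dx\le C\rho .
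$$
*The infimum is over all estimators, and the supremum is over all models (1) that satisfy Condition 4. The upper bound is attained by $\widehat\Sigma$ with the $k$ that defines $\rho$. The lower bound already holds for Gaussian errors and $\mu=0$.*

The constants do not depend on $n$, $\lambda$ or $\mathsf H$. Some examples follow, with implied constants allowed to depend on $\gamma$ and on the comparison $\lambda_j\asymp j^{-\gamma}$.

| Eigenvalue bound | Order of $\rho$ |
|---|---|
| $\lambda_j=1/p$ for $j\le p$ | $L^{-\beta}+\min\{1,(p/N)^{\beta/(\beta+1)}\}$ |
| $\lambda_j\asymp j^{-\gamma}$, $\gamma>2$ | $L^{-\beta}+N^{-\beta/(\beta+1)}$ |
| $\lambda_j\asymp j^{-\gamma}$, $1<\gamma<2$ | $L^{-\beta}+N^{-\beta(\gamma-1)/(\beta+\gamma-1)}$ |

Thus an operator with $\gamma>2$ can be mapped at the same rate as a scalar mean, from two replicates per location.

### 4.2 Choice of Smoothing Parameters

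When $n\ge4$, split the replicates at each location into two groups whose sizes differ by at most one. Compute positive candidate fields $B^{(1)},\dots,B^{(J)}$ from the first group, and sample covariances $\widetilde W_l$ from the second. We compare candidates by tests, following Birgé (2006). The statistic is an operator version of the bounded ratio used by Baraud and Birgé (2018).

For candidates $B$ and $C$, let $M=(B+C)/2$. Let $T_l$ solve $T_l\circ M_l=(B_l-C_l)/2$ and vanish on $\ker M_l$. Define
$$
\Gamma(B,C)=\sum_l\operatorname{tr}T_l(\widetilde W_l-M_l^2),\qquad \operatorname{crit}(B)=\max\{\|B-C\|:\Gamma(B,C)\le0\},
$$
where the maximum is over candidates $C$. Select a candidate $\widetilde B$ that minimises $\operatorname{crit}$.

**Proposition 5.** *Under Conditions 3 and 4, with $n\ge4$,*
$$
\mathbb E\|\widetilde B-A\|^2\le18\min_{j\le J}\mathbb E\|B^{(j)}-A\|^2+C\kappa J/n,
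$$
*where $C$ is universal. If the candidates use (5) with $k=1,2,4,\ldots\le L$, then $(\mathcal I\widetilde B)^2$ attains the rate $\rho$ without knowledge of $\lambda$ or $\kappa$.*

### 4.3 Comparison with Euclidean Smoothing

Call an estimator *Euclidean* if it equals $\sum_lw_l(x)W_l$ whenever it is nonsingular at $x$, for some nonrandom real weights $w_l(x)$. This includes kernel, spline and local polynomial smoothers of any order, followed by projection onto the positive cone.

**Theorem 6.** *In the setting of Theorem 4, let $\mathsf H=\mathbb R^2$, $\lambda_1=\lambda_2=1/2$ and $n=2$. Every Euclidean estimator has maximal risk at least $cL^{-2/3}$. If its weights are nonnegative, its maximal risk is at least $cL^{-1/2}$.*

The minimax rate here is $L^{-\beta/(\beta+1)}$. Nonnegative weights therefore lose a power of $L$ for every $\beta>1$, and arbitrary weights do so for every $\beta>2$.

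## 5 Discussion

The bias identified by Tavakoli et al. (2019) comes from taking Fréchet means of noisy covariances. It is not forced by the square root metric. Equation (2) removes it, and admits smoothers of any order on non-convex regions.

The results also bear on the choice among the power metrics $\|\Sigma^\alpha-\Sigma'^\alpha\|$, discussed in this context by Dryden et al. (2019). Appendix C shows that for $\alpha<1/2$ no estimator satisfies the analogue of (4). In this sense the square root is the most sensitive power metric in which smoothing can replace replication.

We have assumed independence between locations, and our bounds are for summed or integrated loss. We have not derived rates for total variation penalties from Proposition 3, nor optimised the constants. Spatial dependence and pointwise confidence statements are natural next questions.

## Appendix A. Square Roots of Positive Operators

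We use two classical results. Write $|F|=(F^*F)^{1/2}$. For Hilbert–Schmidt operators $F$ and $G$, Araki and Yamagami (1981) proved that
$$
\big\||F|-|G|\big\|\le\sqrt2\,\|F-G\|,\quad\text{with constant 1 if }F,G\in\mathbb S. \tag{A1}
$$
The map $(P,Q)\mapsto\operatorname{tr}\sqrt P\sqrt Q$ is jointly concave on covariances (Wigner and Yanase, 1963; Lieb, 1973). Hence $d_S^2$ is jointly convex. It is also homogeneous of degree one, so
$$
d_S^2(P+Q,P'+Q')\le d_S^2(P,P')+d_S^2(Q,Q'). \tag{A2}
$$

For a covariance $W$ and $U\in\mathbb S$, put $\Phi_W(U)=\{U+(U^2+4W)^{1/2}\}/2$.

**Lemma A1.**

(i) *The pairs $(B,X)$ of positive elements of $\mathbb S$ with $B\circ X=W$ are exactly the pairs $(\Phi_W(U)-U,\ \Phi_W(U))$, $U\in\mathbb S$.*

(ii) *If $(B,X)$ and $(B',X')$ are such pairs for covariances $W$ and $W'$, then*
$$
\langle B-B',X-X'\rangle\le d_S^2(W,W').
$$

*Proof.* Put $U=X-B$ and $V=X+B$, so that $V^2-U^2=4\,B\circ X$. If $B$ and $X$ are positive and $B\circ X=W$, then $V=(U^2+4W)^{1/2}$. Conversely, this $V$ satisfies $V\succeq|U|\succeq\pm U$, by operator monotonicity of the square root. This proves (i).

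For (ii), we have $4\langle B-B',X-X'\rangle=\|V-V'\|^2-\|U-U'\|^2$. By (A2) and (A1),
$$
\|V-V'\|^2\le\big\||U|-|U'|\big\|^2+4d_S^2(W,W')\le\|U-U'\|^2+4d_S^2(W,W').\qquad\square
$$

## Appendix B. Technical results and proofs

### B.1 Proof of Theorem 1

We use two standard facts (Bauschke and Combettes, 2017). First, a proximal map such as $\mathcal S$ satisfies
$$
\|\mathcal SX-\mathcal SX'\|^2\le\langle\mathcal SX-\mathcal SX',X-X'\rangle. \tag{B1}
$$
Second, by Browder's demiclosedness principle, if $F$ is 1-Lipschitz on a Hilbert space and $U_i-F(U_i)\to0$, then every weak cluster point of $(U_i)$ is a fixed point of $F$. Condition 2 also gives $\mathcal S0=0$ and $\sum_l(\mathcal SX)_l=\sum_lX_l$.

*Stability.* For solutions with data $W$ and $W'$, inequality (B1) and Lemma A1(ii) give
$$
\|\widehat B-\widehat B'\|^2\le\langle\widehat B-\widehat B',\widehat X-\widehat X'\rangle\le\sum_ld_S^2(W_l,W_l').
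$$
This also proves uniqueness.

*Existence.* Let $\Phi$ apply $\Phi_{W_l}$ at each location, and put $F=(\mathrm{Id}-\mathcal S)\Phi$. By Lemma A1(i), solutions of (2) correspond to fixed points $U=\widehat X-\widehat B$ of $F$. Lemma A1(ii) with $W=W'$ shows that $\Phi$ is 1-Lipschitz. With (B1), this gives
$$
\|F(U)-F(U')\|^2+\|\mathcal S\Phi(U)-\mathcal S\Phi(U')\|^2\le\|\Phi(U)-\Phi(U')\|^2\le\|U-U'\|^2. \tag{B2}
$$

For $0<\epsilon<1$, let $U_\epsilon$ be the fixed point of the contraction $(1-\epsilon)F$. Put $X=\Phi(U_\epsilon)$ and $B=X-U_\epsilon=\epsilon X+(1-\epsilon)\mathcal SX$. Both fields are positive, and $\sum_lX_l=\sum_lB_l$. With $\omega=\sum_l\operatorname{tr}W_l$,
$$
\omega=\langle B,X\rangle\ge\epsilon\|X\|^2+(1-\epsilon)\|\mathcal SX\|^2\ge\|B\|^2 .
$$
Since $\langle X_l,X_{l'}\rangle\ge0$, it follows that
$$
\|U_\epsilon\|^2\le\|X\|^2\le\Big\|\sum_lX_l\Big\|^2=\Big\|\sum_lB_l\Big\|^2\le L\omega .
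$$
Thus $U_\epsilon-F(U_\epsilon)=-\epsilon U_\epsilon/(1-\epsilon)\to0$ as $\epsilon\to0$. So $F$ has a fixed point $\widehat U$ with $\|\widehat U\|^2\le L\omega$.

*Iteration.* Apply (B2) to $U^t$ and $\widehat U$, and sum over $t$. $\square$

### B.2 Proofs of Proposition 3 and Theorem 2

The following coupling is the main probabilistic step. It changes an arbitrary random covariance slightly, so that its quotient by a prescribed $B$ has mean exactly $B$ and controlled variance.

**Lemma B1.** *Let $W$ be a random covariance with $\mathbb E\operatorname{tr}W<\infty$. Let $B\in\mathbb S$ be positive, let $m\ge1$ be an integer, and put $\delta^2=\mathbb E\|(\overline W^{(m)})^{1/2}-B\|^2$. On an extension of the probability space there is a positive random $X\in\mathbb S$ such that $W'=B\circ X$ is a covariance and*
$$
\mathbb EX=B,\qquad\mathbb E\,d_S^2(W,W')\le2\delta^2,\qquad\mathbb E\|X-B\|^2\le68\,m\delta^2 .
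$$

*Proof. Step 1: construction of $W'$.* Let $W_1=W,W_2,\dots,W_m$ be independent copies of $W$, and let $G$ be the square root of their average. Since $W_a\preceq mG^2$, there is a unique bounded positive operator $Z_a$ that is the identity on $\ker G$ and satisfies $W_a=GZ_aG$. On $(\ker G)^\perp$ it is the strong limit of $(G+\epsilon)^{-1}W_a(G+\epsilon)^{-1}$ as $\epsilon\to0$, so it is measurable.

We have $m^{-1}\sum_aZ_a=I$. Writing $Z=Z_1$, we get $0\preceq Z\preceq mI$, and exchangeability gives $\mathbb E(Z\mid G)=I$. Define $W'=BZB$. Then
$$
\mathbb EW'=B^2,\qquad W'\preceq mB^2 .
$$
Also $\sqrt W=|Z^{1/2}G|$ and $\sqrt{W'}=|Z^{1/2}B|$. By (A1),
$$
\mathbb E\,d_S^2(W,W')\le2\,\mathbb E\operatorname{tr}\{(G-B)Z(G-B)\}=2\,\mathbb E\|G-B\|^2=2\delta^2 .
$$

*Step 2: construction of $X$.* Let $b_j>0$ be the nonzero eigenvalues of $B$, and take matrix entries in the corresponding eigenvectors. Define $X$ to vanish on $\ker B$ and to have entries
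$$
X_{jk}=\frac{2W'_{jk}}{b_j+b_k}=\frac{2b_jb_k}{b_j+b_k}Z_{jk}.
$$
Then $|X_{jk}|\le2b_j|Z_{jk}|$, so $\|X\|\le2m\|B\|$. The matrix $(1/(b_j+b_k))_{j,k}$ is positive, so $X$ is positive by the Schur product theorem. Clearly $B\circ X=W'$ and $\mathbb EX=B$.

Put $\xi=W'-B^2$, and for finite $r$ let
$$
\sigma_r^2=\sum_{j,k\le r}\frac{2\,\mathbb E\xi_{jk}^2}{b_j^2+b_k^2}.
$$
Since $(X-B)_{jk}=2\xi_{jk}/(b_j+b_k)$, we have $\mathbb E\|X-B\|^2\le2\sup_r\sigma_r^2$.

*Step 3: bounding $\sigma_r$.* Let $T$ have entries $2\xi_{jk}/(b_j^2+b_k^2)$ for $j,k\le r$, and zero otherwise. It is bounded and centred, and
$$
\mathbb E\operatorname{tr}T\xi=\mathbb E\operatorname{tr}T^2B^2=\sigma_r^2 .
$$
Take $m$ fresh independent copies $(W_a,W_a',T_a)$ of the triple $(W,W',T)$. Put $\overline T=m^{-1}\sum_aT_a$ and $V=(m^{-1}\sum_aW_a')^{1/2}$. By independence,
$$
\mathbb E\operatorname{tr}\overline T(V^2-B^2)=\sigma_r^2/m,\qquad\mathbb E\|\overline TB\|^2=\sigma_r^2/m .
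$$

Next, $\mathbb E\|\overline TV\|^2=m^{-3}\sum_{a,a',a''}\mathbb E\operatorname{tr}T_aT_{a'}W'_{a''}$. Terms with $a\ne a'$ vanish, because one of $T_a,T_{a'}$ is centred and independent of the other two factors. Terms with $a=a'\ne a''$ equal $\sigma_r^2$. Terms with $a=a'=a''$ are at most $m\sigma_r^2$, because $W'\preceq mB^2$. Hence $\mathbb E\|\overline TV\|^2\le2\sigma_r^2/m$.

Now $V^2-B^2=V(V-B)+(V-B)B$, so
$$
\operatorname{tr}\overline T(V^2-B^2)\le\big(\|\overline TV\|+\|\overline TB\|\big)\|V-B\| .
$$
Taking expectations and using Cauchy–Schwarz,
$$
\sigma_r/\sqrt m\le(1+\sqrt2)\,\big(\mathbb E\|V-B\|^2\big)^{1/2}.
$$
By (A2) and Step 1, $\mathbb E\|V-(m^{-1}\sum_aW_a)^{1/2}\|^2\le2\delta^2$. Therefore $(\mathbb E\|V-B\|^2)^{1/2}\le(1+\sqrt2)\delta$. The lemma follows because $2(1+\sqrt2)^4<68$. $\square$

*Proof of Proposition 3.* Apply Lemma B1 independently at each location, and put $\eta=X-B$ and $D=\widehat B-B$. Lemma A1(ii) gives
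$$
\langle D,\widehat X-X\rangle\le e^2:=\sum_ld_S^2(W_l,W_l'),\qquad\mathbb Ee^2\le2\sum_l\delta_l^2 .
$$
The optimality condition for $\widehat B=\mathcal S(\widehat X)$ gives $2\langle\widehat X-\widehat B,D\rangle\ge\operatorname{pen}(\widehat B)-\operatorname{pen}(B)$. Since $\widehat X-X=(\widehat X-\widehat B)+D-\eta$, we obtain
$$
\|D\|^2\le2e^2+\Big\{2\langle\eta,D\rangle-\|D\|^2+\operatorname{pen}(B)-\operatorname{pen}(\widehat B)\Big\}.
$$
Bound the braces by the supremum and take expectations. $\square$

*Proof of Theorem 2.* The assumptions on $S$ give $1/L\le S_{ll}\le1$. Fix a positive $B$ with finite penalty. The supremum in Proposition 3 equals
$$
\|\eta\|^2+\operatorname{pen}(B)-\min_C\big\{\|B+\eta-C\|^2+\operatorname{pen}(C)\big\},
$$
and the minimum is $\langle B+\eta,(I-S)(B+\eta)\rangle$. The $\eta_l$ are independent and centred, so the expected supremum is at most $\operatorname{pen}(B)+\sum_lS_{ll}\mathbb E\|\eta_l\|^2$. As $S_{ll}m_l\le1$,
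$$
\mathbb E\|\widehat B-B\|^2\le\operatorname{pen}(B)+72\sum_l\delta_l^2 .
$$
Since $\delta_l\le R_l(m_l)^{1/2}+\|A_l-B_l\|$, the triangle inequality gives
$$
\big(\mathbb E\|\widehat B-A\|^2\big)^{1/2}\le\operatorname{pen}(B)^{1/2}+(1+\sqrt{72})\|A-B\|+\Big\{72\sum_lR_l(m_l)\Big\}^{1/2}.
$$
Apply Cauchy–Schwarz, noting that $1+(1+\sqrt{72})^2+72<163$. $\square$

### B.3 Proof of Theorem 4

From here on, $c$ and $C$ denote positive constants depending only on $\mathcal E,c_0,\beta,\kappa$. The function $\psi$ is nondecreasing and concave with $\psi(0)=0$, so $\psi(Ct)\le C\psi(t)$ for $C\ge1$.

**Lemma B2.** *Under Condition 4, with $n_l=n\ge2$, we have $R_l(m)\le14\kappa\,\psi\big(1/(m\lfloor n/2\rfloor)\big)$.*

*Proof.* The sample covariance is the average, over orderings of the replicates, of the mean of $\lfloor n/2\rfloor$ outer products of the independent vectors $(Y_{l,2j}-Y_{l,2j-1})/\sqrt2$. These vectors are centred, have covariance $\Sigma_l$, and satisfy Condition 4(3) with constant $(\kappa+3)/2\le\kappa$. By convexity of $d_S^2$, it suffices to bound the risk of the mean $Q$ of $s=m\lfloor n/2\rfloor$ independent outer products of such vectors.

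Let $\nu_j\le\lambda_j$ be the eigenvalues of $\Sigma_l$. Let $P$ project onto the eigenvectors with $j\le s$ and $\nu_j>0$, and put $\tau=\sum_{j>s}\nu_j$. Then $d_S^2(P\Sigma_lP,\Sigma_l)=\tau$. Also (A1) gives
$$
\mathbb E\,d_S^2(Q,PQP)\le2\,\mathbb E\|\sqrt Q(I-P)\|^2=2\tau .
$$

On the range of $P$, let $V=\sqrt{PQP}$ and $B=\sqrt{P\Sigma_lP}$, and let the positive matrix $X$ solve $B\circ X=V^2$. Lemma A1(ii), for the pairs $(V,V)$ and $(B,X)$, gives $\langle V-B,V-X\rangle\le0$. Hence $\|V-B\|\le\|X-B\|$. Each entry of $Q$ has variance at most $\kappa\nu_j\nu_k/s$, so
$$
\mathbb E\|X-B\|^2\le\frac{4\kappa}s\sum_{j,k\le s}\min(\nu_j,\nu_k)\le\frac{8\kappa}s\sum_{j\le s}j\nu_j .
$$
The triangle and Cauchy–Schwarz inequalities bound the risk by $\{(1+\sqrt2)^2+8\kappa\}\psi(1/s)\le14\kappa\psi(1/s)$. $\square$

We need three standard inequalities for $f\in H^\beta(\mathcal E)$, $k\ge1$ and $L\ge L_0$:
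$$
\|f\|_{L^2}^2\le C\Big\{L^{-1}\sum_lf(x_l)^2+L^{-\beta}|f|_\beta^2\Big\}, \tag{B3}
$$
$$
\|f\|_\infty^2\le Ck\big\{\|f\|_{L^2}^2+k^{-\beta}|f|_\beta^2\big\}, \tag{B4}
$$
$$
\Big|\sum_ib_i\,\varphi\big(\sqrt k(\cdot-z_i)\big)\Big|_\beta^2\le Ck^{\beta-1}\sum_ib_i^2 . \tag{B5}
$$
Inequality (B3) is the sampling inequality of Arcangéli et al. (2007). Inequality (B4) follows by extending $f$ to the plane and applying Cauchy–Schwarz to its Fourier integral. In (B5), $\varphi$ is a fixed smooth function with compact support, and the translates have disjoint supports. It follows by scaling at integer orders and interpolation. Both (B3) and (B5) extend to $\mathbb S$-valued functions by summing over entries.

**Upper bound.** By (B3), the interpolant $\mathcal Ib$ of $b\in\mathbb R^L$ exists, is unique, and is linear in $b$. So (5) defines a linear smoother. By (B3) and (B4) with $k\le L$,
$$
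b_l^2\le\frac{Ck}L\Big\{\sum_{l'}b_{l'}^2+\operatorname{pen}(b)\Big\}.
$$
The best constant in this inequality is $S_{ll}$, so $S_{ll}\le Ck/L$ and $m_l\ge cL/k$. Moreover $\operatorname{pen}(A)\le Lk^{-\beta}$. Theorem 2 with $B=A$, together with Lemma B2, gives
$$
L^{-1}\mathbb E\|\widehat B-A\|^2\le C\{k^{-\beta}+\psi(k/N)\}. \tag{B6}
$$

It remains to pass from the locations to the region. By (B5) with bumps at the locations, $|\mathcal ID|_\beta^2\le CL^{\beta-1}\|D\|^2$ for every field $D$. Also $|\mathcal IA|_\beta\le|\sqrt\Sigma|_\beta\le1$. Apply (A1), and then (B3) to $\mathcal IB-\sqrt\Sigma$. For every field $B$ this yields
$$
\int_{\mathcal E}d_S^2\big((\mathcal IB)^2,\Sigma\big)\le\int_{\mathcal E}\|\mathcal IB-\sqrt\Sigma\|^2\le C\big\{L^{-1}\|B-A\|^2+L^{-\beta}\big\}. \tag{B7}
$$
Since $L^{-\beta}\le k^{-\beta}$, the upper bound follows.

**Lower bound.** *Step 1: a packing.* For each $q\ge1$ there is a set $\mathcal U_q$ of symmetric $q\times q$ matrices, of operator norm at most one, such that
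$$
\log|\mathcal U_q|\ge cq^2,\qquad\|U-U'\|^2\ge cq\quad\text{for distinct }U,U'\in\mathcal U_q .
$$
For bounded $q$, take $\{\pm I\}$. For large $q$, at least half of all symmetric sign matrices have operator norm at most $C\sqrt q$. By Hoeffding's inequality, a fraction at most $e^{-q^2/16}$ agree with a given one in more than three quarters of the entries on and above the diagonal. Select greedily and divide by $C\sqrt q$.

*Step 2: a family of fields.* Divide a fixed square in $\mathcal E$ into $K^2$ equal subsquares. Suppose that at least half of them have at most $M$ observations in their interior, and call these *cells*. We claim that the minimax risk is at least
$$
c\min\{K^{-2\beta},\psi(1/M)\}, \tag{B8}
$$
with the conventions $1/0=\infty$ and $\psi(\infty)=1$.

Let $\varphi_i$ be a rescaled bump with values in $[0,1]$, supported inside cell $i$ and equal to one on its central quarter. Split an orthonormal basis of $\mathsf H$ into blocks of indices $\{2^r,\dots,2^{r+1}-1\}$, of size $q_r=2^r$, $r\ge0$. Put
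$$
a_r^2=\lambda_{2^{r+1}-1}/4,\qquad t_r^2=\theta\min(q_r/M,1),\qquad 0<\theta\le1/4 .
$$
Blocks with $a_r=0$ are ignored. For $U_{i,r}\in\mathcal U_{q_r}$, define
$$
\sqrt{\Sigma(x)}=\bigoplus_ra_r\Big\{I+t_r\sum_i\varphi_i(x)U_{i,r}\Big\}.
$$
This operator is positive and Condition 4(2) holds. Comparing each block with the preceding one, and using monotonicity of $\lambda$,
$$
\frac{\theta}{36}\,\psi(1/M)\le\sum_ra_r^2t_r^2q_r\le\frac\theta4\,\psi(1/M). \tag{B9}
$$
By (B5), $|\sqrt\Sigma|_\beta^2\le CK^{2\beta}\theta\psi(1/M)$. So Condition 4(1) holds for
$$
\theta=c_1\min\{1,K^{-2\beta}/\psi(1/M)\},
$$
with $c_1$ a small constant.

*Step 3: testing.* Take Gaussian errors and $\mu=0$, and give the $U_{i,r}$ independent uniform priors. The posterior of $U_{i,r}$ depends only on block $r$ of the observations in cell $i$. After division by $a_r^2$, the covariances of these blocks have eigenvalues in $[1/4,9/4]$. The Kullback–Leibler divergence between two values of $U_{i,r}$ is therefore at most
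$$
CMt_r^2q_r\le C\theta q_r^2\le C\theta\log|\mathcal U_{q_r}| .
$$
For small $c_1$, Fano's inequality (Pinsker's when $|\mathcal U_{q_r}|=2$) shows that any guess of $U_{i,r}$ is wrong with probability at least $c$. Block $r$, on the central quarter of cell $i$, thus contributes at least $cK^{-2}a_r^2t_r^2q_r$ to the Bayes risk. Summing over $i$ and $r$ and using (B9) proves (B8).

*Step 4: choice of $K$.* The function $k^{-\beta}-\psi(k/N)$ is continuous, decreasing, and nonnegative at $k=1$.

If it vanishes at some $k\le L$, then $\rho\le2k^{-\beta}$. Take $K=\lceil\sqrt k\,\rceil$. The separation of the locations allows $M=CN/k$, and (B8) is at least $ck^{-\beta}$.

Otherwise $\rho\le2L^{-\beta}$. Take $K=\lceil\sqrt{2L}\,\rceil$. At least half of the subsquares then have no location in their interior, so $M=0$ is allowed and (B8) is at least $cL^{-\beta}$. $\square$

### B.4 Proof of Proposition 5

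Condition on the first group. For two candidates $B$ and $C$, put $\Delta=B-C$ and $r=\|A-B\|$. In eigenvectors of $M_l$ with eigenvalues $h_j>0$, the entries of $T_l$ are $(\Delta_l)_{jk}/(h_j+h_k)$. Since $-2M_l\preceq\Delta_l\preceq2M_l$, the Schur product theorem gives $-I\preceq T_l\preceq I$.

With $E=A-M=\Delta/2+(A-B)$,
$$
\mathbb E\,\Gamma(B,C)=\langle\Delta,E\rangle+\sum_l\operatorname{tr}T_lE_l^2\ge\langle\Delta,E\rangle-\|E\|^2=\|\Delta\|^2/4-r^2 .
$$
A vector $Y$ satisfying Condition 4(3) has $\mathbb E\langle Y,T_lY\rangle^2\le\kappa\operatorname{tr}\Sigma_l\cdot\|T_lA_l\|^2$, and $\operatorname{tr}\Sigma_l\le1$. The pairing representation in Lemma B2 then gives
$$
\operatorname{var}\Gamma(B,C)\le\sigma^2\sum_l\|T_lA_l\|^2,\qquad\sigma^2=\kappa/\lfloor n/4\rfloor .
$$
Moreover $\|T_lM_l\|^2\le2\|T_l\circ M_l\|^2=\|\Delta_l\|^2/2$.

Suppose $\|\Delta\|^2>8r^2$. Then the mean of $\Gamma(B,C)$ is at least $\|\Delta\|^2/8$. Its standard deviation is at most $\sigma(\|\Delta\|/\sqrt2+\|E\|)\le2\sigma\|\Delta\|$. Chebyshev's inequality gives $\mathbb P\{\Gamma(B,C)\le0\}\le256\sigma^2/\|\Delta\|^2$. Summing over $C$,
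$$
\mathbb E\operatorname{crit}(B)^2\le8r^2+256J\sigma^2 .
$$
Since $\Gamma$ is antisymmetric, $\|\widetilde B-B\|\le\max\{\operatorname{crit}(\widetilde B),\operatorname{crit}(B)\}=\operatorname{crit}(B)$. Therefore $\mathbb E\|\widetilde B-A\|^2\le18r^2+512J\sigma^2$, which proves the first claim.

For the second claim, combine this with (B6) and (B7). The additional term is at most $C(\log L)/N$. It is absorbed because $\psi(t)\ge t$ on $[0,1]$, so that $\rho\ge cN^{-\beta/(\beta+1)}$. $\square$

### B.5 Proof of Theorem 6

Let $\tau\in(0,1]$. For $i=1,2$, let $v(x)=(\cos bx^{(i)},\sin bx^{(i)})^\top$, where $x^{(i)}$ is the $i$th coordinate of $x$. Take Gaussian errors with
$$
\sqrt{\Sigma(x)}=a\big\{v(x)v(x)^\top+\tau\,v^\perp(x)v^\perp(x)^\top\big\}.
$$
Choose small constants $a,b>0$ so that Condition 4 holds for all $\tau$, and the angle of $v$ varies by at most $\pi/4$ over $\mathcal E$.

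Let $\epsilon<1/324$ be a small constant, and suppose the two integrated risks sum to less than $\epsilon^3a^2\tau^2|\mathcal E|$. Then there is a point $x$ at which both risks are at most $\epsilon^3a^2\tau^2$. Under either model, with probability at least $1-\epsilon$, the estimated square root at $x$ is within $\epsilon a\tau$ of the true one. On that event the estimate is nonsingular, so it equals $\sum_lw_lW_l$ with $w_l=w_l(x)$. Evaluating its quadratic form at $v(x)$ and $v^\perp(x)$ gives
$$
\Big|\sum_lw_lp_l\zeta_l^2-1\Big|\le3\epsilon\tau,\qquad\Big|\sum_lw_lq_l\zeta_l'^2-\tau^2\Big|\le3\epsilon\tau^2 .
$$
Each of $(\zeta_l)$ and $(\zeta_l')$ is a sequence of independent standard normal variables. The coefficients satisfy $p_l\in[1/2,1]$ and $q_l\ge c\,(x_l^{(i)}-x^{(i)})^2$.

A Gaussian polynomial $F$ of degree two satisfies $\mathbb EF^4\le81(\mathbb EF^2)^2$, by hypercontractivity. The Paley–Zygmund inequality then gives $\mathbb P(F^2\ge\mathbb EF^2/2)\ge1/324$. So the two expressions above have second moments at most $18\epsilon^2\tau^2$ and $18\epsilon^2\tau^4$. Put $r_l=|x_l-x|$. Reading off means and variances under both models,
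$$
\sum_l|w_l|\ge\tfrac12,\qquad\sum_lw_l^2\le C\epsilon^2\tau^2,\qquad\sum_lw_l^2r_l^4\le C\epsilon^2\tau^4,
$$
and $\sum_lw_lq_l\le2\tau^2$ for $i=1,2$.

At most $C(1+Lr^2)$ locations lie within distance $r$ of $x$. By Cauchy–Schwarz,
$$
\frac14\le\sum_lw_l^2\Big(1+\frac{r_l^4}{\tau^2}\Big)\sum_l\Big(1+\frac{r_l^4}{\tau^2}\Big)^{-1}\le C\epsilon^2\tau^2(1+L\tau).
$$
For $\tau=L^{-1/3}$ and small $\epsilon$, this is a contradiction. The maximal risk is therefore at least $cL^{-2/3}$.

If the weights are nonnegative, then $\sum_lw_lr_l^2\le C\tau^2$. So weight at least $1/4$ lies within distance $C\tau$ of $x$. Cauchy–Schwarz now gives $1/16\le C\epsilon^2\tau^2(1+L\tau^2)$, which is a contradiction for $\tau=L^{-1/4}$ and small $\epsilon$. $\square$

## Appendix C. An illustration of the special role of the square root

Write $d_\alpha(\Sigma,\Sigma')=\|\Sigma^\alpha-\Sigma'^\alpha\|$. For the smoother that averages over all locations, Theorem 2 gives the case $\alpha=1/2$ of
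$$
\mathbb E\sum_ld_\alpha^2(\widehat\Sigma_l,\Sigma_l)\le C\Big\{\inf_{\Sigma_0}\sum_ld_\alpha^2(\Sigma_l,\Sigma_0)+\sum_l\mathbb E\,d_\alpha^2\big(\overline W_l^{(L)},\Sigma_l\big)\Big\}. \tag{C1}
$$

**Proposition C1.** *Let $0<\alpha<1/2$ and $\mathsf H=\mathbb R^2$. No estimator satisfies (C1) with a fixed constant $C$ for all $L$ and all models obeying Condition 1, even if $\operatorname{tr}W_l=1$ is imposed.*

*Proof.* Fix $s\in(0,1)$. Let $W_l=v_lv_l^\top$ with $v_l=(\sqrt{1-s^2},\,\pm s)^\top$.

In the first model the signs are fixed, so $\Sigma_l=W_l$ and $(\Sigma_l^\alpha)_{22}=s^2$. Taking $\Sigma_0=\operatorname{diag}(1,0)$, the right side of (C1) is at most $2CLs^2$.

In the second model the signs are independent and uniform, so $\Sigma_l=\operatorname{diag}(1-s^2,s^2)$ and $(\Sigma_l^\alpha)_{22}=s^{2\alpha}$. The right side of (C1) is $o(L)$, by the law of large numbers.

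Averaging the first model over its signs gives the data the same law as in the second. If (C1) held in both, the triangle inequality and $L\to\infty$ would give $s^{2\alpha}-s^2\le\sqrt{2C}\,s$. This fails for small $s$. $\square$
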